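\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\newtheorem{conj}[equation]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
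\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ab}{\lvert\cdot\rvert}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[A refined trivial zero formula]{A refined trivial zero formula for the standard $L$-function of a Siegel form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
To a Siegel cusp form and an abelian number field we attach an integral group ring element which interpolates the twisted standard $L$-values at $s=0$. We compute its leading term along a set of Steinberg primes, tamely ramified ones included, in terms of the Tate periods of the Galois representation. This is the analogue of the refined conjecture of Mazur and Tate. In the limit over the cyclotomic tower it gives the derivative formula of Rosso and Liu--Rosso, with no \'etaleness hypothesis and no loss of Euler factors.
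\tableofcontents

\section{Introduction}
Fix an odd prime $p$ and an isomorphism $\C\cong\overline{\Q}_p$. The $p$-adic $L$-function $L_p(V,s)$ of a motive $M$ with $p$-adic realization $V$ is expected to interpolate critical values multiplied by a modified Euler factor at $p$. For the case where this factor vanishes, Greenberg \cite{Gre} and Benois \cite{Ben} made the following prediction.
\begin{conj}\label{MainCo}
Suppose that $L(M,0)\neq0$ and that $e$ terms of the modified Euler factor vanish at $s=0$. Then $L_p(V,s)$ has a zero of order $e$ there, with leading coefficient $\ell(V)E^*L(M,0)/\Omega(M)$. Here $E^*$ collects the other terms and $\ell(V)\neq0$ is defined by Galois cohomology.
\end{conj}
For the standard $L$-function of an ordinary Siegel form of genus $g$ and weight $g+1$ which is Steinberg at $p$, the formula for the derivative is the main theorem of Rosso \cite{Ros}. Liu and Rosso \cite{LR} extended it to vector weights. Both papers assume that the Hida family is \'etale over weight space. Both use an imprimitive $L$-value, which may vanish; \cite{Ros} points out that one should then study a higher derivative. For $g=1$ see also \cite{BGW}.

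For elliptic curves, Mazur and Tate \cite{MT} conjectured that the derivative formula comes from a finer congruence in integral group rings. The congruence involves several primes at once and also determines a tame part, about which $p$-adic $L$-functions say nothing. The first result on the tame part is due to de Shalit \cite{dS}. Bergunde and Gehrmann \cite{BG1,BG2} studied orders of vanishing and the anticyclotomic analogue, and Bullach and Honnor \cite{BH} proved a large part of the conjecture with Kato's Euler system; twisted versions are discussed in \cite{BL}. We prove such a congruence for standard $L$-functions in every genus. To our knowledge it is new already for the symmetric square of an elliptic curve.

\medskip
Let $f$ be a holomorphic Siegel cusp form of genus $g$ and weight $k=(k_1\geq\dots\geq k_g)$, with $k_g\geq g+1$, which generates an irreducible representation $\pi$ of $\Sp_{2g}(\A)$. Let $\rho:G_\Q\to\GL_{2g+1}(\Oo)$ be its standard Galois representation, where $\Oo$ is the ring of integers of a large finite extension of $\Q_p$. We fix the following data.
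\begin{itemize}
\item A non-empty finite set of primes $S$, and an integer $N$ prime to $p$ and to $S$, such that $f$ has principal level $N$ away from $S$. We put $\Sigma=S\cup\{l\mid N\}$, and let $\Sigma'$ be any set of primes dividing $N$.
\item An auxiliary odd prime $r\notin\Sigma\cup\{p\}$. We put $S^+=S\cup\{r\}$.
\item For each $v\in S^+$ a \emph{refinement}, that is, an irreducible quotient $\tau_v$ of the normalized Jacquet module of $\pi_v$ along the Siegel parabolic. It is a representation of $\GL_g(\Q_v)$, with central character $\omega_{\tau_v}$.
\end{itemize}
Put $\alpha_v=v^{\sum_i(k_i-i)}\omega_{\tau_v}(v)$. \emph{If $p\in S$ we assume that $\alpha_p$ is a $p$-adic unit.} In level $\Gamma_0(p)$ this is $U_p$-ordinarity. If $p\notin S$ there is no condition on the slope at $p$.

For a finite order idele class character $\chi$ unramified at $r$, let
\[
\Ll(s,\chi)=\mathcal{E}_r(\chi(r)r^{-s})\prod_{v\in S}\gamma(s,\tau_v\otimes\chi_v)^{-1}\prod_{l\in\Sigma'}\gamma(s,\pi_l\times\chi_l)^{-1}\;L^{\Sigma}(s,\pi\times\chi).
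\]
The factors at $S$ are the usual modified Euler factors. Those at $\Sigma'$ compensate for imprimitivity. The factor at $r$ clears denominators: if $\beta_1,\dots,\beta_g$ are the Satake parameters of $\tau_r$, it is
\[
\mathcal{E}_r(X)=(1-rX)\prod_{i=1}^g(1-\beta_i^{-1}X)(1-\beta_i^{-1}r^{-1}X^{-1}).
\]

Let $F$ be an abelian number field whose conductor divides $N\prod_{v\in S}v^\infty$. Let $R$ be the direct factor of $\Oo[\mathrm{Gal}(F/\Q)]$ on which complex conjugation is $(-1)^{g+1}$; its characters are those for which $s=0$ is critical. Let $\rec_v:\Q_v^\times\to R^\times$ be the reciprocity map, and $I_v\subset R$ the ideal generated by the elements $\rec_v(z)-1$. We use a period $\Omega$, independent of $F$, which is normalized by the lattice of forms with integral Fourier coefficients in the manner of Hida's canonical period; see \eqref{period}.

\begin{theo}\label{ThA}
There is an element $\Theta_F\in\prod_{v\in S}I_v$ such that $\chi(\Theta_F)=\Ll(0,\chi)/\Omega$ for all characters $\chi$ of $R$.
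\end{theo}

We now turn to the leading term.
\begin{defin}\label{defSt}
A prime $v\in S$ is Steinberg if $\tau_v$ embeds in the induced representation $\tau_v'\times\ab$ for an irreducible representation $\tau'_v$ of $\GL_{g-1}(\Q_v)$, and if either $v=p$, or $v\equiv1\bmod p$ and $\pi_v$ has an Iwahori-fixed vector.
\end{defin}
For $v=p$ this includes the forms of \cite{Ros,LR}, which have an ordinary stabilization with last parameter $p^{-1}$. We leave out the primes $v\not\equiv0,1\bmod p$ because $\Z_v^\times$ has then no $p$-part.

Let $S_0\subset S$ be a non-empty set of Steinberg primes, and put
\[
\Ii=\prod_{v\in S_0}I_v,\qquad J=\sum_{v\in S_0}I_v,\qquad \Ll^*(s,\chi)=\Ll(s,\chi)\prod_{v\in S_0}(1-v^s)^{-1}.
\]
The characters of $R/J$ are those with $\chi_v=1$ for all $v\in S_0$. We construct an \emph{improved} element $\Theta_F^*\in R/J$ whose values are $\Ll^*(0,\chi)/\Omega$.

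Let $\eps$ be the cyclotomic character and $G_v$ a decomposition group at $v$. We say that $(\mathrm{H}_v)$ holds if the residual representation $\bar\rho$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] exactly three Jordan--H\"older factors of $\bar\rho|_{G_v}$ lie in $\{\bar\eps,1,\bar\eps^{-1}\}$;
\item[(b)] $v\neq p$, and $1$ is a simple root of the characteristic polynomial of Frobenius on the inertia invariants of $\bar\rho|_{G_v}$.
\end{itemize}
Condition (a) is automatic when $g=1$. Under the hypotheses of the next theorem, $\rho|_{G_v}$ has for $v\in S_0$ a canonical subquotient which is an extension of $\Oo$ by $\Oo(1)$. Its class is the \emph{Tate period}
\[
q_v\in H^1(G_v,\Oo(1))=\Gamma_v\otimes_{\Z_p}\Oo ,
\]
where $\Gamma_v$ is the pro-$p$ completion of $\Q_v^\times$. The maps $\ord_v$ and $\partial_v:z\mapsto\rec_v(z)-1\in I_v/JI_v$ extend linearly to $\Gamma_v\otimes\Oo$. Here is our main result.

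\begin{theo}\label{ThB}
Suppose that $\bar\rho$ is absolutely irreducible and that $(\mathrm{H}_v)$ holds for all $v\in S_0$. Then for every $F$
\begin{equation}\label{refined}
\Theta_F\prod_{v\in S_0}\ord_v(q_v)=\Theta_F^*\prod_{v\in S_0}\partial_v(q_v)\qquad\text{in }\Ii/J\Ii .
\end{equation}
If $S_0=\{p\}$, then with no hypothesis on $\bar\rho$ the identity holds after multiplication by a non-zero $\kappa\in\Oo$ which depends only on $\rho$.
\end{theo}

\begin{coro}\label{CorC}
Let $S=S_0=\{p\}$, and let $\chi_0$ be a character modulo $N$ with $\chi_0(p)=1$ and $\chi_0(-1)=(-1)^{g+1}$. Let $L_p(s)$ be the $p$-adic $L$-function of $\pi\times\chi_0$ defined by the elements $\Theta_F$. Then $L_p(0)=0$ and
\[
\ord_p(q_p)\,L_p'(0)=\log_p(q_p)\,\Ll^*(0,\chi_0)/\Omega .
\]
Suppose moreover that the transfer of $\pi$ to $\GL_{2g+1}$ is cuspidal. Then $\ord_p(q_p)\ne0$, and $\Ll^*(0,\chi_0)\neq0$ for $\Sigma'=\{l\mid N\}$ and suitable $(r,\tau_r)$.
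\end{coro}
The quotient $\log_p(q_p)/\ord_p(q_p)$ is Greenberg's $\ell$-invariant. So for $\Sigma'=\emptyset$ we recover the derivative formulas of \cite{Ros,LR}, without \'etaleness or multiplicity one. The higher derivative asked for in \cite{Ros} is given by \eqref{higher}.

The strategy is that of Greenberg--Stevens \cite{GS}, with the weight variable replaced by a Nebentypus as in \cite{dS}. We use the twisted Eisenstein series of B\"ocherer--Schmidt \cite{BS} in the adelic form of Liu \cite{Liu1}, and the improved series of \cite{Ros,LR}. Two points make the argument integral. First, each Fourier coefficient of the twisted series is divisible by a classical Stickelberger element which already lies in $\Ii$. Hence modulo $J\Ii$ the twist can be exchanged for a Nebentypus. Second, the usual expression of $\ell$ as the derivative of an eigenvalue is replaced by an exact relation in the Hecke algebra (Proposition \ref{relation}). We never have to deform $f$ itself.

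We do not prove that the $\ell$-invariant is non-zero, so Conjecture \ref{MainCo} remains open in general. Nor do we know whether \eqref{refined} holds without the hypotheses on $\bar\rho$. At the primes of $S$ which are not Steinberg we obtain only the vanishing in Theorem \ref{ThA}. As in \cite{LR}, the Galois representations come from Arthur's classification \cite{Art}.

\section{Notation on Siegel forms}
The ring $\Oo$ is taken large in terms of the fixed data, independently of $F$, and contains the $8N$-th roots of unity. Reciprocity maps send uniformizers to geometric Frobenius elements. Thus the Weil--Deligne character of $\eps$ is $\ab$ at every finite place. Fourier transforms and $\gamma$-factors refer to the character $\psi$ of $\A/\Q$ with $\psi_\infty(x)=e^{2\pi ix}$.

We write $m(A)=\smat{A}{0}{0}{{}^tA^{-1}}$, $n(X)=\smat{1}{X}{0}{1}$ and $w=\smat{0}{-1}{1}{0}$. Let $P$ be the Siegel parabolic of $\Sp_{2g}$, and $Q\subset P$ the standard parabolic with Levi factor $\GL_{g-1}\times\GL_1$. The representation of $\GL_g$ of highest weight $k$ is $\varrho\otimes\det^{g+1}$, where $\varrho$ is polynomial of degree $d=\sum(k_i-g-1)$. We realize $\varrho$ on a free $\Oo$-module $W$ stable under $M_g(\Oo)$. A \emph{form} is an adelic holomorphic Siegel form of weight $k$, not necessarily cuspidal.

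\subsection{Levels and Hecke operators}
For $v\in S^+$ choose $c_v\geq1$ and a group $K_v^M$, between $1+v^{c_v}M_g(\Z_v)$ and $\GL_g(\Z_v)$, with a fixed vector in $\tau_v$. For $v\in S_0$ we take $K_v^M=Y_v\cap\GL_g(\Z_v)$, where
\[
Y_v=\left\{A\in M_g(\Z_v):A\equiv\smat{A'}{*}{0}{*}\bmod v^{c_v},\ A'\in K_v'\right\}
\]
and $K'_v\subset\GL_{g-1}(\Z/v^{c_v})$ is a subgroup whose inverse image has a fixed vector in $\tau_v'$. If moreover $v\neq p$, we take $c_v=1$ and $K'_v$ a standard parabolic. For $n\geq c_v$ let
\[
K_v(n)=\left\{\smat{A}{B}{C}{D}\in\Sp_{2g}(\Z_v):C\equiv0\bmod v^n,\ A\in K^M_v\right\},\qquad K_v=K_v(c_v).
\]
Let $K$ be the level group which is $K_v$ at $v\in S^+$ and principal of level $N$ elsewhere. For a character $\chi$ of $R$ and a fixed large $n$, let $M_\chi$ be the space of forms which have level $K$ away from $S_0$, and on which $K_v(n)$ acts by $\chi_v(\det A)^{-1}$ for $v\in S_0$.

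Let $\av_v$ be the average over $n(\Sym_g(\Z_v))$. For $A\in\GL_g(\Q_v)$ put $[A]=|\det A|^{-g-1}\av_v\circ m(A)$, and define
\[
U_v=v^d\,[v1_g],\qquad U'_v=v^d\sum_{z\in\{0,\dots,v-1\}^{g-1}}\left[\smat{v1_{g-1}}{z}{0}{1}\right].
\]
Our $U_p$ is the square of the classical one. Let $\Hb$ be the commutative $\Oo$-algebra generated by $U_v,U_v'$ for $v\in S_0$ and by the spherical Hecke operators outside $\Sigma\cup\{p,r\}$. It acts on each $M_\chi$.

Let $v\in S_0$. By \cite[\S4]{Cas}, the part of $M_\chi$ where $U_vU'_v$ is invertible injects into the Jacquet module along $Q$, where the two operators act through the centre of the Levi factor. On a subquotient $\tau'\otimes\ab\delta$ they are the scalars
\begin{equation}\label{eigen}
U'_v=v^{\sum_i(k_i-i)-1}\omega_{\tau'}(v),\qquad U_v=\delta(v)U_v'.
\end{equation}

We choose a non-zero $K$-fixed vector $\varphi=\otimes\varphi_v$ in the contragredient of the finite part of $\pi$. At $v\in S^+$ we take
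\begin{equation}\label{phi}
\langle\mathbf{x},\varphi_v\rangle=\varphi_v^M\Big(\pr_v\int_{K_v}h\mathbf{x}\,dh\Big),
\end{equation}
where $\pr_v:\pi_v\to\tau_v$ is the projection and $\varphi^M_v\neq0$ is a $K^M_v$-invariant functional. For $v\in S_0$, we obtain $\varphi_v^M$ in the same way from the projection $\tau_v\to\tau'_v\otimes\ab$. These vectors are non-zero by Jacquet's lemma. We view $\varphi$ as an antiholomorphic cusp form and write $\langle\cdot,\varphi\rangle$ for integration against it. On automorphic forms of level $K$ this is an eigenfunctional for $\Hb$, and both $U_v$ and $U'_v$ have eigenvalue $\alpha_v$.

\subsection{Fourier expansions}
For a form and $y\in\GL_g(\A_f)$, let $a(T,y)$ be the $T$-th Fourier coefficient of the classical form attached to its translate by $m(y)$. For $A\in\GL_g(\Q)$ we have
\[
a(T,Ay)=(\varrho\otimes{\det}^{g+1})({}^tA^{-1})\,a({}^tATA,y).
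\]
The \emph{expansion} of the form is the restriction of $a$ to $\Sym_g(\Q)\times\GL_g(\widehat\Z)$. Let $\Qq$ be the module of all $W$-valued functions on this set.

\begin{lemma}\label{formal}
Each generator of $\Hb$ acts on expansions by a formula which defines an endomorphism of $\Qq$ and does not depend on the Nebentypus.
\end{lemma}
\begin{proof}
Suppose that $A\in\GL_g(\Q_v)$ and $vA^{-1}$ are integral. Write $yA=A_0y'$ with $A_0\in\GL_g(\Q)$ and $y'\in\GL_g(\widehat\Z)$. After applying $v^d[A]$, the coefficient at $(T,y)$ is $\pm\varrho(v\,{}^tA_0^{-1})a({}^tA_0TA_0,y')$ if $T$ is half-integral at $v$, and zero otherwise. This settles $U_v$ and $U'_v$. A spherical operator at $l\neq p$ has coset representatives $n(X)m(A)$, and the same computation applies with $A_0\in\GL_g(\Z[1/l])$. For fixed $A$ the set of $X$ is stable under $\Z_l^\times$, so the character sums over $X$ are rational integers.
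\end{proof}

Every space of forms has a basis with algebraic integral expansions \cite[Ch.~V]{FC}. So the forms of level $K$ with expansion in $\Qq$ make up an $\Oo$-lattice $M$, and finitely many coefficients identify $M$ with a direct summand of a free module. We shall use the following consequence, for any ideal $\mathfrak a$ of $R$ (and likewise for $R/J$):
\begin{equation}\label{satur}
\text{an element of $M\otimes R\otimes\C$ with expansion in $\Qq\otimes\mathfrak a$ lies in $M\otimes\mathfrak a$.}
\end{equation}
We scale $\varphi$ so that $\langle M,\varphi\rangle=\Oo$.

\subsection{Galois representations}
\begin{prop}\label{Galois}
The space of all forms of weight $k$ embeds $\Sp_{2g}(\A_f)$-equivariantly in a direct sum of representations $\Pi$, each parabolically induced from an irreducible representation. Each $\Pi$ has a semisimple self-dual representation $\rho_\Pi:G_\Q\to\GL_{2g+1}(\overline\Q_p)$, matching its Satake parameters, with the following properties.
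\begin{itemize}
\item[(i)] It is de Rham at $p$, with Hodge--Tate weights $0$ and $\pm(k_i-i)$.
\item[(ii)] If $\bigotimes\tau_i$ is an irreducible subquotient of the Jacquet module of $\Pi_v$ along a standard parabolic contained in $P$, then the semisimplified Weil--Deligne representation of $\rho_\Pi|_{G_v}$ is the sum of $1$ and of the semisimplified parameters of the $\tau_i$ and $\tau_i^\vee$.
\item[(iii)] If $\rho_\Pi$ is irreducible, then $\Pi$ is cuspidal with cuspidal transfer to $\GL_{2g+1}$. Whenever the transfer is cuspidal, every $\Pi_v$ is tempered and every $\rho_\Pi|_{G_v}$ is pure.
\end{itemize}
\end{prop}
\begin{proof}
For cusp forms, $\rho_\Pi$ is built from the Arthur parameter \cite{Art} and the Galois representations of its constituents \cite{CH}. Their local-global compatibility, temperedness and purity at all finite places are proved in \cite{Car}. Property (ii) follows because the members of a local Arthur packet have the extended cuspidal support prescribed by the parameter \cite[\S4]{Moe}.

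The constant term along the parabolic with Levi factor $\GL_1\times\Sp_{2g-2}$ is injective on the Petersson complement of the cusp forms. It lands in a sum of representations induced from $\eta\ab^{k_g-g}$, with $\eta$ of finite order, and from holomorphic forms of weight $(k_1,\dots,k_{g-1})$. We conclude by induction on $g$, adding the two characters $(\eta\eps^{k_g-g})^{\pm1}$ to the Galois representation.
\end{proof}
By (ii), $\alpha_v$ is also a $p$-adic unit for $v\neq p$.

\section{Eisenstein series}
We fix $F$, and let $\chi$ run through the characters of $R$. We embed $\Sp_{2g}\times\Sp_{2g}$ in $\Sp_{4g}$ in the standard way. Symmetric matrices of size $2g$ are written
\[
\beta=\begin{pmatrix}T_1&{}^tB/2\\B/2&T_2\end{pmatrix}.
\]
For non-singular $\beta$, let $\lambda_\beta$ be the character of $\Q(\sqrt{(-1)^g\det\beta})$.

\subsection{Some differential operators}
By Ibukiyama \cite{Ibu}, there is a non-zero polynomial $\mathfrak b(\beta)$ with values in $W\otimes W$, equivariant for $\GL_g\times\GL_g$, such that
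\[
\mathfrak D:\sum a(\beta)e^{2\pi i\tr\beta Z}\longmapsto\sum a(\beta)\mathfrak b(\beta)e^{2\pi i\tr(T_1z_1+T_2z_2)}
\]
is covariant from weight $g+1$ in genus $2g$ to weight $k$ in each variable. We take $\mathfrak b$ integral and primitive at $p$. The operator $\mathfrak D$ is a right derivative followed by restriction, so it applies to all automorphic forms; see \cite[\S1]{Liu2}. By equivariance, $p^{jd}\mathfrak b(\beta)$ is $p$-integral whenever $T_1$, $T_2$ and $p^jB$ are.

\subsection{Some Eisenstein series}
Let $I(s,\chi)$ be the space of sections $\ff$ on $\Sp_{4g}(\A)$ with
\[
\ff(n(X)m(A)h)=\chi(\det A)|\det A|^{s+g}\ff(h).
\]
A Schwartz function $\Phi$ on $\Sym_{2g}(\Q_v)$ gives a local section supported on the big cell,
\[
\smat{*}{*}{C}{D}\longmapsto\chi_v(\det C)^{-1}|\det C|^{-s-g}\Phi(C^{-1}D).
\]
Its $\beta$-th Whittaker integral is $\widehat\Phi(\beta)=\int\Phi(X)\psi(-\tr\beta X)\,dX$. We choose the following local sections.

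At infinity we take $\det(Ci+D)^{-g-1}|\det(Ci+D)|^{1-s}$. At $l\notin\Sigma\cup\{r\}$ we take the spherical section multiplied by $L_l(s+g,\chi)\prod_{i=1}^gL_l(2s+2g-2i,\chi^2)$.

At $l\mid N$ with $l\notin\Sigma'$, we take for $\Phi$ the characteristic function of $\smat{0}{-1}{-1}{0}+N\Sym_{2g}(\Z_l)$. This section has principal level $N$. At $l\in\Sigma'$ we form the same section $\ff$ in $I(1-s,\chi_l^{-1})$, and apply the normalized intertwining operator $M^\dagger$. By the definition of the doubling $\gamma$-factor \cite{LaR,Kak}, the normalization can be chosen so that the zeta and Whittaker integrals satisfy
\begin{equation}\label{LapRal}
\begin{aligned}
Z(M^\dagger\ff)&=\gamma(s,\pi_l\times\chi_l)^{-1}Z(\ff),\\
W_\beta(M^\dagger\ff)&=\zeta\,\chi_l(z)|z|^{s-1/2}\,\gamma(s,\chi_l\lambda_{\beta,l})^{-1}W_\beta(\ff),
\end{aligned}
\end{equation}
where $\zeta\in\mu_4$ and $z\in\Q_l^\times$ do not depend on $\chi$ or $s$.

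At $v\in S^+$, a Schwartz function $\xi$ on $M_g(\Q_v)$ gives the big cell section $\ff_\xi$ for which $\widehat\Phi(\beta)$ equals $\xi(B)$ if $T_1$ and $T_2$ are half-integral, and $0$ otherwise. For a large integer $j$ we use
\[
\xi_v=(\chi_v\circ\det)\,1_{v^{-j}K_v^M},\qquad\xi_v'=1_{v^{-j}K^M_v},\qquad\xi_v^*=1_{v^{-j}Y_v}.
\]
The last two are used only for $v\in S_0$. The section at $r$ is multiplied by $(1-\chi(r)r^{1-s})/(1-\chi(r)r^{-s})$. We write $E_\chi(s)$, $E'_\chi(s)$, $E^*_\chi(s)$ for the Eisenstein series obtained by using respectively $\xi_v$, $\xi'_v$, $\xi^*_v$ at all $v\in S_0$.

Let the Hecke operators act through the first copy of $\Sp_{2g}$. A change of variables gives, for $A\in\GL_g(\Q_v)\cap M_g(\Z_v)$,
\begin{equation}\label{action}
[A]\,\ff_\xi=\chi_v(\det A)^{-1}|\det A|^{-s}\,\ff_{\xi(\cdot A)}.
\end{equation}
So $m(K^M_v)$ fixes $\ff_{\xi_v}$ and acts on the other two sections by $\chi_v^{-1}\circ\det$. Moreover $U_v$ replaces $j$ by $j+1$, up to a scalar. Since $U_v$ lowers the level from $K_v(n+1)$ to $K_v(n)$, the series $E_\chi$ has level $K$ in the first variable for large $j$. The same holds for $E^*_\chi$ if $\chi$ is a character of $R/J$. We fix such a $j\geq2$, and then $n$ so large that $E'_\chi$ and $E^*_\chi$ have the level and Nebentypus of $M_\chi$.

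\begin{lemma}\label{Heckeid}
For $v\in S_0$ we have $U_v\ff_{\xi'_v}=(U_v-\chi_v(v)^{-1}v^sU'_v)\,\ff_{\xi^*_v}$.
\end{lemma}
\begin{proof}
Let $(C\,|\,c)\in Y_v$, with $c$ the last column. If this matrix is singular modulo $v$, there is exactly one $z$ modulo $v$ with $Cz+c\equiv0$. Otherwise there is none. Hence $B\mapsto\sum_z\xi_v^*\big(B\smat{v}{z}{0}{1}\big)$ is the characteristic function of $v^{-j-1}(Y_v\setminus K^M_v)$. Now apply \eqref{action}.
\end{proof}

Let $\theta_\beta(\chi)$ be the value at $s=0$ of
\begin{equation}\label{theta}
(1-\chi(r)r^{1-s})\prod_{l\in\Sigma'}\gamma(s,\chi_l\lambda_{\beta,l})^{-1}L^\Sigma(s,\chi\lambda_\beta).
\end{equation}
This function is regular at $0$, because a pole of an inverse $\gamma$-factor cancels against the removed Euler factor.

\begin{prop}\label{Fourier}
The three series are regular at $s=0$, and their values are holomorphic Siegel forms of weight $g+1$. For $y\in\GL_g(\widehat\Z)$, the $\beta$-th coefficient of the translate of $E_\chi(0)$ by $(m(y),1)$ vanishes unless $\beta>0$ and $T_1,T_2$ are half-integral at $S^+$. In that case it equals
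\[
C\,\chi(b_{\beta,y})\,\theta_\beta(\chi)\prod_{v\in S^+}\xi_v(By_v).
\]
Here $C\neq0$ depends only on $g$, and $b_{\beta,y}\in R$ vanishes unless $\beta$ is half-integral outside $\Sigma\cup\{r\}$. The same formula holds for $E'_\chi$ and $E^*_\chi$, with $\xi'_v$ and $\xi_v^*$ at $S_0$ and the same $b_{\beta,y}$. If $\xi_v(By_v)\neq0$ or $\xi_v'(By_v)\ne0$, then $\lambda_{\beta,v}=1$.
\end{prop}
\begin{proof}
Suppose that $B\in v^{-j}\GL_g(\Z_v)$ and that $T_1,T_2$ are half-integral at $v$. Then
\[
(-1)^g\det(2\beta)=\det(B)^2\det(1-4\,{}^tB^{-1}T_1B^{-1}T_2)
\]
is a non-zero square in $\Q_v$, which proves the last assertion. This applies at $r$ for all three series. As the section at $r$ is supported on the big cell, only non-singular $\beta$ occur, and each coefficient is a product of local Whittaker integrals.

At an unramified prime $l$ the integral is $L_l(s,\chi\lambda_\beta)$ times a polynomial in $\chi(l)l^{-s}$. By Kitaoka's formula for the Siegel series \cite{Kit}, this polynomial has integer coefficients; compare \cite[\S5]{BS}. At $l\mid N$ the function $\widehat\Phi$ has values in $\Z[1/l,\mu_N]$. The denominator introduced at $r$ restores the Euler factor of $\chi\lambda_\beta$, because $\lambda_{\beta,r}=1$. With \eqref{LapRal}, the product over the finite places is therefore regular at $s=0$ and has the stated value.

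The archimedean integral is Shimura's confluent hypergeometric function with parameters $g+1+u$ and $u$, where $u=(s-1)/2$. By \cite[Theorem 4.2, (4.34.K), (4.35.K)]{Shi}, if $\beta$ has $t$ negative eigenvalues, it is an entire function of $s$ divided by $\prod_{i=0}^{t-1}\Gamma(u-i/2)$. If $t=0$, its contribution at $s=0$ is $Ce^{2\pi i\tr\beta Z}$. If $t\geq2$, it vanishes at $s=0$. If $t=1$, then $\chi\lambda_\beta$ is even and $\theta_\beta(\chi)=0$; for the trivial character this uses $S\neq\emptyset$.

By strong approximation, every Laurent coefficient of the series at $s=0$ is determined by its restriction to $\Sp_{4g}(\R)$. So there is no pole, and the value is holomorphic.
\end{proof}

\subsection{The pullback formula}
\begin{prop}\label{pullback}
There is a non-zero cusp form $f^\flat$ of weight $k$, independent of $F$, $\chi$ and $j$, such that pairing in the first variable gives
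\[
C^{-1}\langle\mathfrak DE_\chi(0),\varphi\rangle=\prod_{v\in S^+}(v^{-d}\alpha_v)^j\cdot\Ll(0,\chi)\,f^\flat .
\]
If $\chi$ is a character of $R/J$, the same holds for $E^*_\chi$ with $\Ll^*$ in place of $\Ll$.
\end{prop}
\begin{proof}
Let $h_0\in\Sp_{4g}(\Z)$ have lower half $\left(\begin{smallmatrix}1&1&0&0\\0&0&1&-1\end{smallmatrix}\right)$. For $\mathrm{Re}(s)\gg0$, the doubling method \cite[Part A]{GPSR} identifies the pairing with the vector $\prod_vZ_v\,\varphi$, evaluated at the conjugate of the second variable by $\mathrm{diag}(1,-1)$. Here
\[
Z_v\varphi_v=\int_{\Sp_{2g}(\Q_v)}\ff_v(h_0\cdot(h,1))\,h\varphi_v\,dh .
\]
At unramified primes $Z_l$ is multiplication by $L_l(s,\pi\times\chi)$. At infinity it acts on the lowest $K$-type by a scalar which depends only on $k$ and $s$. This scalar is finite and non-zero at $s=0$ by Liu's computation and the local functional equation: see the Theorem and Corollary in the introduction of \cite{Liu2}, for Eisenstein weight $g+1$.

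At the remaining places write $h=n(X_2)\,w\,m(z^{-1})\,n(X_1)$. Then $dh$ is proportional to $|\det z|^{-g-1}dX_1\,dX_2\,d^\times z$. The lower half $(C,D)$ of $h_0\cdot(h,1)$ satisfies
\[
\det C=(-1)^g\det z^{-1},\qquad C^{-1}D=\begin{pmatrix}X_1&-z\\-{}^tz&X_2\end{pmatrix}.
\]
For $l\mid N$ it follows that $Z_l\varphi_l$ is $\chi_l(-1)^gw\varphi_l$ times a volume. If $l\in\Sigma'$, there is the further factor $\gamma(s,\pi_l\times\chi_l)^{-1}$ from \eqref{LapRal}.

For $v\in S^+$ define $\phi$ by $\xi_v(B)=\int\phi(z)\psi(\tr zB)\,dz$. Enlarging $j$, we may assume that $\phi$ is supported in $M_g(\Z_v)$. Let $\mathbf x\in\pi_v$ and $\mathbf y=w^{-1}\av_v\mathbf x$. Up to a constant,
\[
\langle\mathbf x,Z_v\varphi_v\rangle=\chi_v(-1)^g\int\phi(z)\chi_v(\det z)|\det z|^{s-1}\langle m(z)\mathbf y,\varphi_v\rangle\,d^\times z.
\]
For integral $z$, the vector $m(z)\mathbf y$ is fixed by the integral points of the unipotent radical opposite to $P$. So \eqref{phi} and the Iwahori factorization of $K_v$ give
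\[
\langle m(z)\mathbf y,\varphi_v\rangle=|\det z|^{(g+1)/2}\varphi^M_v(\tau_v(z)\pr_v\mathbf y).
\]
The integral is thus a Godement--Jacquet integral for $\tau_v\otimes\chi_v$. By its functional equation \cite{GJ}, it is the product of $\gamma(s,\tau_v\otimes\chi_v)^{-1}$ and
\[
\int_{v^{-j}K_v^M}|\det B|^{\frac{g+1}{2}-s}\varphi_v^M(\tau_v(B^{-1})\pr_v\mathbf y)\,d^\times B=\mathrm{vol}(K_v^M)(v^{-d-gs}\alpha_v)^j\varphi^M_v(\pr_v\mathbf y).
\]
The functional $\mathbf x\mapsto\varphi^M_v(\pr_v\mathbf y)$ does not depend on $\chi$ or $j$. It is non-zero, since any vector of $\pi_v$ is of the form $\mathbf y$ after applying a high power of $m(v1_g)$.

The signs multiply to $\chi_\infty(-1)^g=1$. The factors at $r$ combine to $\mathcal E_r(\chi(r)r^{-s})L_r(s,\pi\times\chi)$. Continuing to $s=0$ proves the first formula. If $\chi_v=1$ for all $v\in S_0$, then $E_\chi=E'_\chi$, and Lemma \ref{Heckeid} gives
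\[
\langle\mathfrak DE_\chi(s),\varphi\rangle=\prod_{v\in S_0}(1-v^s)\,\langle\mathfrak DE^*_\chi(s),\varphi\rangle .
\]
This proves the second formula.
\end{proof}

Choose $T_2$ and $\nu\in\mathrm{Hom}(W,\Oo)$ so that $\nu(a_{f^\flat}(T_2,1))$ has minimal $p$-adic valuation. The period is defined by
\begin{equation}\label{period}
\Omega^{-1}=\nu(a_{f^\flat}(T_2,1)).
\end{equation}

\section{Families of Eisenstein series}
\subsection{Families of Siegel forms}\label{families}
In this subsection we replace $R$ by a local factor for which $J\neq R$. If $S_0\neq\{p\}$, we assume the hypotheses on $\bar\rho$ of Theorem \ref{ThB}.

The image of $R\otimes\Hb$ in $\mathrm{End}(\bigoplus_\chi M_\chi)$ is finite and flat over $\Oo$, by Lemma \ref{formal}. The ring $R/J$ is reduced and flat, and for its characters $M_\chi$ contains $M$. So the eigenvalues of $\langle\cdot,\varphi\rangle$ define a homomorphism $x$ from this image to $R/J$. Let $\T$ be the local factor through which $x$ factors.

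For $v\in S_0$, the operators $U_v$ and $U'_v$ are units of $\T$. Define $\delta_v:\Q_v^\times\to\T^\times$ by
\[
\delta_v(v)=U_v/U_v',\qquad\delta_v(z)=\rec_v(z)^{-1}\quad(z\in\Z_v^\times).
\]
Then $x\circ\delta_v=1$, so $\delta_v$ factors through $\Gamma_v$. We fix $v\in S_0$, view $\delta_v$ as a character of $G_v$, and put $\eta=\eps\delta_v$.

Write $\T\otimes\overline\Q_p=\prod_yA_y$, with one local factor for each point $y:\T\to\overline\Q_p$. Proposition \ref{Galois} attaches to $y$ a Galois representation $\rho_y$, with the same residual semisimplification as $\rho$. The spherical operators are scalars in each $A_y$. By Chebotarev's theorem and Amitsur's formula \cite[\S1]{Che}, the characteristic polynomials on the $\rho_y$ of any element of $\Oo[[G_\Q]]$ come from one polynomial over the subalgebra of $\T$ generated by these operators. In particular we get a trace, which we extend to a $\T$-linear map $\tr:\T[[G_\Q]]\to\T$.

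The operator $\delta_v(v)$ need not be semisimple. The next lemma controls this.

\begin{lemma}\label{scalar}
Remove one copy of $1$ from the semisimplified Weil--Deligne representation of $\rho_y|_{G_v}$, and let $t$ be the multiplicity of $\ab(y\circ\delta_v)$ in what remains. Then $(\delta_v(v)-y(\delta_v(v)))^t=0$ in $A_y$.
\end{lemma}
\begin{proof}
Let $\chi=y|_R$. To a cuspidal support $(\tau_i)$ contained in $P$ attach the polynomial $\prod_\mu(X-\mu(v))$. Here $\mu$ runs through the characters among the $\tau_i$ and $\tau_i^\vee$ which agree with $\chi_v^{-1}$ on $\Z_v^\times$. Its coefficients define elements of the Bernstein centre of $\Sp_{2g}(\Q_v)$, so they act by scalars on each $\Pi_v$.

On the blocks of $\GL_{g-1}\times\GL_1$ where $\Z_v^\times\subset\GL_1$ acts by $\chi_v^{-1}$, the central element $(1,v)$ is a root of this polynomial. Indeed, this holds on irreducible representations, and the Bernstein centre is reduced. We conclude by \eqref{eigen} and Proposition \ref{Galois}(ii).
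\end{proof}

Let $V$ be the space of $\rho_y$, and $\eta_y=y\circ\eta$. A \emph{good flag} is a chain of $G_v$-stable subspaces $V_2\subset V_1\subset V_0$ with $V_1/V_2\cong\eta_y$ and $V_0/V_1\cong1$.

\begin{lemma}\label{wild}
Let $v=p$. Then $V$ has a canonical good flag with $\dim V_2=g-1$, and each of $\eta_y,1,\eta_y^{-1}$ occurs once in $V|_{G_p}$. Moreover $\delta_p(p)$ is a scalar in $A_y$.
\end{lemma}
\begin{proof}
We normalize slopes and Hodge numbers so that both are $-1$ for $\eps$. Let $\tau'\otimes\ab\delta$ be a subquotient of the Jacquet module which gives rise to $y$. As $U_p$ and $U'_p$ are units, \eqref{eigen} shows that $\ab\delta$ has slope $-1$, and that the $g-1$ slopes of $\tau'$ add up to $1-\sum_{i\le g}(k_i-i)$. Weak admissibility bounds this sum below by $-\sum_{i<g}(k_i-i)$. So $k_g=g+1$ and equality holds.

Hence the Newton polygon meets the Hodge polygon at the vertices $g-1$ and $g$, and by symmetry at $g+1$ and $g+2$. There are $g-1$ slopes $\le-2$, and each of the slopes $-1,0,1$ occurs once. For $i=0,1,2$ the part of slope $\le-i$ is a weakly admissible subobject, and defines $V_i$. Proposition \ref{Galois} identifies the graded pieces. The last assertion is Lemma \ref{scalar}.
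\end{proof}

Now let $v\equiv1\bmod p$. The kernel of the map from $G_v$ to its maximal pro-$p$ quotient has order prime to $p$. Let $e\in\Oo[[G_v]]$ be its idempotent. The dimension of $eV$ is the number $2m+1$ of trivial Jordan--H\"older factors of $\bar\rho|_{G_v}$. Let $\sigma_0$ be an element of inertia which generates its pro-$p$ quotient, and put $\zeta=\eta(\sigma_0)\in R$. Condition (a) says that $m=1$. Condition (b) says that $\sigma_0$ has a single Jordan block on $e\bar\rho$.

\begin{lemma}\label{tame}
In case (a), $eV$ has semisimplification $\eta_y\oplus1\oplus\eta_y^{-1}$, and if $\eta_y\neq1$ it contains a stable line with character $\eta_y$. In case (b), the spaces
\[
V_0=(\sigma_0-\zeta^{-1})^meV,\qquad V_1=(\sigma_0-1)V_0,\qquad V_2=(\sigma_0-\zeta)V_1
\]
form a good flag, and $(\sigma_0-\zeta)^{m-1}V_2=0$. In both cases $\delta_v(v)$ is a scalar in $A_y$, except possibly in case (a) with $\eta_y=1$, where $(\eta(v)-1)^2=0$.
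\end{lemma}
\begin{proof}
As $\bar\rho$ is irreducible, $y$ comes from an irreducible tempered $\Pi_v$. By the choice of $K'_v$, its Jacquet module along the Borel subgroup has a constituent $\mu_1\otimes\dots\otimes\mu_g$ with $\mu_g=\eta_y$, where all $\mu_i$ agree on $\Z_v^\times$. We call such constituents exponents, and use two standard facts \cite{Cas}. Exchanging adjacent entries whose ratio is not $\ab^{\pm1}$ gives again an exponent. Temperedness means that the real parts of the entries of every exponent have non-negative initial sums.

Call a character \emph{small} if it is residually trivial. Exactly $m$ of the $\mu_i$ are small, say $\nu_1,\dots,\nu_m=\eta_y$ in this order. The semisimplification of $eV$ is $1\oplus\bigoplus\nu_i^{\pm1}$. Since $\ab$ is small, small entries can be moved past the others. Moving them to the right produces an irreducible representation $\Pi'$ of $\Sp_{2m}(\Q_v)$ with exponent $\nu_1\otimes\dots\otimes\nu_m$, occurring in a Jacquet module of $\Pi_v$. Any exponent of $\Pi'$ can then be moved to the front, so $\Pi'$ is tempered.

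In case (a) the real part of $\eta_y$ is therefore non-negative. So $\eta_y\ab$ does not occur in $eV$, and monodromy kills the $\eta_y$-part. If $\eta_y\neq1$, this part is a line, because $\eta_y$ has pro-$p$ image and $p$ is odd.

In case (b), $\sigma_0$ has a cyclic vector in $eV$, by Nakayama's lemma. Suppose first that $y(\zeta)=1$. Then $eV$ is a single Jordan block and is self-dual, so its graded pieces are $\eps^m,\dots,\eps^{-m}$. The only tempered representation with the corresponding cuspidal support is the Steinberg representation, whose only exponent is $\ab^m\otimes\dots\otimes\ab$. Hence $\eta_y=\eps$, as required.

Suppose now that $y(\zeta)\neq1$. Then $eV=X\oplus1\oplus X^\vee$, where $X$ is the generalized $y(\zeta)$-eigenspace of $\sigma_0$. It is a single Jordan block. Its graded pieces, from sub to quotient, are $\mu\eps^{m-1},\dots,\mu$ for some $\mu$. They are the $\nu_i$, and by purity their real parts add up to zero. If $\eta_y=\mu\eps^i$ with $i>0$, then the entries $\mu,\dots,\mu\eps^{i-1}$ can be moved to the front, as they never have to pass $\eta_y$. Their real parts have negative sum, a contradiction. So $\eta_y=\mu$, and the flag, in which $V_1=X$, is good.

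The last assertion follows from Lemma \ref{scalar}.
\end{proof}

These arguments apply to $\pi$ itself, with $\eta_y=\eps$, and give a canonical good flag in $\rho$. In the tame case (a), purity shows that $eV$ is a single Jordan block, and we take the unique good flag in $eV$. Let $\Lambda=\Oo^{2g+1}$ be the lattice of $\rho$. We define $q_v$ as the class of $(\Lambda\cap V_0)/(\Lambda\cap V_2)$. It is well defined up to $\Oo^\times$, which does not affect \eqref{refined}.

\begin{prop}\label{cocycle}
There is a continuous cocycle $c:G_v\to\T(\eta)$ such that $x\circ c$ has class $\kappa q_v$. Here $\kappa\in\Oo$ is non-zero and depends only on $\rho$ and $v$. If $\bar\rho$ is absolutely irreducible and $(\mathrm H_v)$ holds, we can take $\kappa=1$.
\end{prop}
\begin{proof}
\emph{A general construction.} Suppose that for all $y$ there is a good flag and $\delta_v(v)$ is a scalar in $A_y$. Suppose also given $P_0,P_1\in\T[[G_v]]$, with coefficients which are scalars in each $A_y$, such that $P_0V\subset V_0$ and $P_1V_2=0$ for all $y$. For $z\in\Oo[G_\Q]$ put
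\[
c(\sigma)=\tr\big(z\,P_1(\sigma-1)P_0\big).
\]
The image of $(\sigma-1)P_0$ lies in $V_1$, on which $P_1\sigma'=\eta(\sigma')P_1$. Hence $c(\sigma'\sigma)=\eta(\sigma')c(\sigma)+c(\sigma')$.

To compute $x\circ c$, let $\mathbf e_i\in\Lambda\cap V_i$, for $i=0,1$, generate the two graded pieces. Write $P_0\mathbf x\equiv l_0(\mathbf x)\mathbf e_0+l_1(\mathbf x)\mathbf e_1$ modulo $V_2$. If $q(\sigma)$ is the cocycle of $q_v$ in this basis, then
\[
P_1(\sigma-1)P_0\mathbf x=\big(q(\sigma)l_0(\mathbf x)+(\eps(\sigma)-1)l_1(\mathbf x)\big)P_1\mathbf e_1 .
\]
So $x\circ c$ has class $\kappa q_v$ with $\kappa=l_0(zP_1\mathbf e_1)$. If $\bar\rho$ is absolutely irreducible, then $\rho(\Oo[G_\Q])=\mathrm{End}(\Lambda)$. We can then arrange $\kappa=1$, provided that $l_0$ and $P_1\mathbf e_1$ are non-zero modulo the maximal ideal.

\emph{The case $v=p$.} For $z_0\in\Oo[G_p]$, divide its characteristic polynomial by the linear factor belonging to the character $1$, and let $P_0$ be the quotient evaluated at $z_0$. For $z_1\in\Oo[G_p]$, define $P_1$ in the same way after dividing by the three factors belonging to $\eta,1,\eta^{-1}$. By Lemma \ref{wild} and Cayley--Hamilton, $P_0$ kills $V/V_0$ and $P_1$ kills $V_2$.

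By the density theorem, we can choose $z_0$ to be non-zero on the factor $1$ of $\rho|_{G_p}$ and zero on all other Jordan--H\"older factors. We choose $z_1$ non-zero on $\eps$ and zero on the factors other than $\eps,1,\eps^{-1}$. Then $P_i$ acts on $V_i/V_{i+1}$ by a non-zero scalar, for $i=0,1$. Under $(\mathrm H_p)$ we can make these choices for $\bar\rho$ instead. The two scalars are then units, and we get $\kappa=1$ if $\bar\rho$ is absolutely irreducible.

It remains to find $\kappa\ne0$ in general. Suppose that $l_0$ vanishes on the $G_\Q$-subrepresentation $V'$ generated by $P_1\mathbf e_1$. Then $V'$ contains the factor $\eps$ but not the factor $1$. As $\rho$ is semisimple, $V'$ is a direct summand, so $V_0/V_2$ splits. Since $\Gamma_p$ is torsion-free, $q_p=0$, and we may take $c=0$.

\emph{The case $v\neq p$, under (b).} Take $P_0=(\sigma_0-\zeta^{-1})^me$ and $P_1=(\sigma_0-\zeta)^{m-1}e$, and apply Lemma \ref{tame}. As $\sigma_0$ has a single Jordan block on $e\bar\rho$, both $l_0$ and $P_1\mathbf e_1$ are residually non-zero.

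\emph{The case $v\neq p$, under (a).} Here we use that $\rho_y$, being irreducible and self-dual of odd dimension, is orthogonal. The element $1+\eta(\sigma)^{-1}$ is a unit of $\T$, and we put
\[
c(\sigma)=(1+\eta(\sigma)^{-1})^{-1}\tr\big(ze(\sigma-\sigma^{-1})\big).
\]
We check the cocycle relation in each $A_y$. If $\eta_y\neq1$, the stable line of Lemma \ref{tame} is isotropic. In an adapted basis of $eV$, whose Gram matrix is antidiagonal with entries $1$, we have
\[
\sigma=\begin{pmatrix}\eta&q&-q^2/2\eta\\0&1&-q/\eta\\0&0&\eta^{-1}\end{pmatrix},\qquad
\frac{\sigma-\sigma^{-1}}{1+\eta^{-1}}=\begin{pmatrix}\eta-1&q&0\\0&0&-q\\0&0&1-\eta\end{pmatrix}.
\]
Both $q(\sigma)$ and $\eta(\sigma)-1$ are cocycles, hence so is $c$.

If $\eta_y=1$, then $eV$ is unramified and Frobenius acts as $\exp(\mathfrak n)$ with $\mathfrak n^3=0$. Also $\eta$ is unramified in $A_y$, with $\eta(\mathrm{Frob})=1+t$ and $t^2=0$. Thus $c(\mathrm{Frob}^i)=(i+i^2t/2)\tr(z\mathfrak n)$, which is again a cocycle.

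Finally, as $\bar\rho$ is irreducible, $\Lambda$ is self-dual after rescaling the quadratic form. So for $\rho$ we can take the basis above to be a basis of $e\Lambda$. We choose $z$ so that $\tr(z\,\cdot)$ is the $(1,2)$ entry, and then $x\circ c=q$.
\end{proof}

Let $u_v\in\Z_v^\times$ generate the maximal pro-$p$ quotient of $\Z_v^\times$. The following is an exact form of the Greenberg--Stevens formula.

\begin{prop}\label{relation}
There are $a_v,b_v\in\T$ such that
\[
a_v(\delta_v(v)-1)+b_v(\delta_v(u_v)-1)=0\quad\text{in }\T,
\]
and $v\otimes x(a_v)+u_v\otimes x(b_v)=\kappa q_v$ in $\Gamma_v\otimes R/J$.
\end{prop}
\begin{proof}
Let $G_v$ act on $\T[[\Gamma_v]]$ through its quotient $\Gamma_v$, and consider the exact sequence
\[
0\to\mathcal K\to\T[[\Gamma_v]]\to\T(\delta_v)\to0.
\]
The ideal $\mathcal K$ is generated by $[v]-\delta_v(v)$ and $[u_v]-\delta_v(u_v)$. By local duality, $H^2(G_v,X(1))$ is the module of coinvariants of $X$, for compact $X$. After twisting by $\eps$, the boundary of $c$ can therefore be written
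\[
a_v([v]-\delta_v(v))+b_v([u_v]-\delta_v(u_v))\in\mathcal K_{\Gamma_v},\qquad a_v,b_v\in\T.
\]
It maps to zero in $\T[[\Gamma_v]]_{\Gamma_v}=\T$. This is the first identity.

The construction commutes with $x$. Over $R/J$ the ideal $\mathcal K$ becomes the augmentation ideal, with coinvariants $\Gamma_v\otimes R/J$. The boundary map becomes cup product with $G_v\to\Gamma_v$. By local class field theory it is inverse to the Kummer map, up to a sign which we absorb in $(a_v,b_v)$. This gives the second identity.
\end{proof}

\subsection{The Eisenstein families}
We return to the whole ring $R$. The core of the next lemma is the case of the base field $\Q$ of a theorem of Dasgupta and Spie\ss{} \cite{DS}. We reproduce their argument.

\begin{lemma}\label{Stick}
Let $\beta>0$ and $\lambda_{\beta,r}=1$. Then $\chi\mapsto\theta_\beta(\chi)$ is given by an element of $R$. It lies in $\prod_{v\in S}I_v$ if $\lambda_{\beta,v}=1$ for all $v\in S$.
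\end{lemma}
\begin{proof}
Let $\mu$ be a continuous homomorphism from the idele class group to a finite abelian group $\Delta$, unramified outside a finite set of primes $\Sigma_1\supset S$ with $r\notin\Sigma_1$. Let $I_v(\mu)\subset\Z[\Delta]$ be the ideal generated by the values of $\mu_v-1$. We claim that
\[
\theta:=(1-r\mu_r(r))L^{\Sigma_1}(0,\mu)\in\prod_{v\in S}I_v(\mu).
\]
For a Schwartz function $\phi$ on $\prod_{v\in\Sigma_1}\Q_v$, let $\mathcal D(\phi)$ be the value at $s=0$ of $\sum\phi(a)(1-r1_{r\mid a})a^{-s}$, the sum being over positive $\Sigma_1$-integers. By Hurwitz's formula $\zeta(0,a)=\frac12-a$, the distribution $\mathcal D$ takes integer values on characteristic functions. We have $\theta=\mathcal D(\bigotimes_v\mu_v^{-1}1_{\Z_v^\times})$.

Let $H\subset\Q^\times$ be the free abelian group generated by $S$. It acts on $\Z[\Delta]$-valued functions on $\Q_v$ by $(h\phi)(a)=\mu_v(h)^{-1}\phi(a/h)$, and $\mathcal D$ is $H$-invariant. For $v\in S$, the cocycle
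\[
z_v(h)=(1-h)(\mu_v^{-1}1_{\Z_v\setminus\{0\}})
\]
has values in Schwartz functions. It sends $v$ to $\mu_v^{-1}1_{\Z_v^\times}$ and the other primes of $S$ to $0$. Take the cup product of the $z_v$ with the invariant functions $\mu_l^{-1}1_{\Z_l^\times}$ for $l\in\Sigma_1\setminus S$, and apply $\mathcal D$. The result is $\pm\theta\in H^{|S|}(H,\Z[\Delta])=\Z[\Delta]$. But $z_v$ minus the coboundary $(1-h)1_{\Z_v}$ has values in $I_v(\mu)$-valued functions. The claim follows.

Apply this to $\mu=(\rec,\lambda_\beta)$, with $\Delta=\mathrm{Gal}(F/\Q)\times\{\pm1\}$, taking for $\Sigma_1$ the union of $\Sigma$ and the primes where $\lambda_\beta$ ramifies. Projecting to $R$ proves the lemma when $\Sigma'=\emptyset$.

For $l\in\Sigma'$, Tate's functional equation gives
\[
\gamma(s,\mu_l)^{-1}=\int_{(8N)^{-1}\Z_l\setminus\Z_l}\psi(-a)\mu_l(a)|a|^{s-1}da+(1-\mu_l(l)l^{-s})^{-1}\int_{\Z_l^\times}\mu_l(a)\,da.
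\]
At $s=0$ the first integral lies in $\Oo[\Delta]$. The second is a $\Z[1/l]$-multiple of the norm element of $\mu_l(\Z_l^\times)$. Expand the product over $\Sigma'$ in \eqref{theta}. In each term, apply the claim to the quotient of $\Delta$ by the inertia groups whose norm elements occur, with the corresponding primes removed from $\Sigma_1$. This proves the general case.
\end{proof}

Let $\h_\chi$ be the form in the first variable obtained from $C^{-1}\prod_{v\in S^+}v^{jd}\cdot\mathfrak DE_\chi(0)$ by taking the $T_2$-th Fourier coefficient in the second variable and applying $\nu$. Define $\h'_\chi,\h^*_\chi\in M_\chi$ in the same way from $E'_\chi$ and $E^*_\chi$. We write $\h,\h',\h^*$ for the resulting families indexed by $\chi$.

\begin{prop}\label{congruence}
The expansions of $\h$, $\h'$ and $\h^*$ lie in $\Qq\otimes R$. That of $\h$ has coefficients in $\prod_{v\in S}I_v$, and
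\[
\h\equiv\h'\pmod{\Qq\otimes J\Ii}.
\]
\end{prop}
\begin{proof}
By Proposition \ref{Fourier}, each coefficient of $\h$ is a finite sum of terms
\[
\Big(\prod_{v\in S^+}v^{jd}\Big)(1\otimes\nu)(\mathfrak b(\beta))\cdot b_{\beta,y}\,\theta_\beta\prod_{v\in S^+}\xi_v(By_v),
\]
and similarly for $\h'$ and $\h^*$. The first factor lies in $W$, and the others in $R$ by Lemma \ref{Stick}. In the non-zero terms of $\h$ and $\h'$ we have $\lambda_{\beta,v}=1$ for all $v\in S$, so $\theta_\beta\in\prod_{v\in S}I_v$. Each term of $\h$ is the corresponding term of $\h'$ multiplied by $\prod_{v\in S_0}\rec_v(\det By_v)$, which is congruent to $1$ modulo $J$.
\end{proof}

\section{Stickelberger elements and \texorpdfstring{$p$-adic $L$}{p-adic L}-functions}
By \eqref{satur} and Proposition \ref{congruence}, we have $\h\in M\otimes\prod_{v\in S}I_v$. Likewise the reduction of $\h^*$ modulo $J$ lies in $M\otimes R/J$; choose a lift $\h^\circ\in M\otimes R$ of it. With the unit $\alpha=\prod_{v\in S^+}\alpha_v^{j}$, define
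\[
\Theta_F=\alpha^{-1}\langle\h,\varphi\rangle,\qquad\Theta_F^*=\alpha^{-1}\langle\h^\circ,\varphi\rangle\bmod J.
\]
The following contains Theorem \ref{ThA}.

\begin{theo}\label{interp}
We have $\Theta_F\in\prod_{v\in S}I_v$ and $\Theta^*_F\in R/J$. For characters $\chi$ of $R$ and of $R/J$ respectively,
\[
\chi(\Theta_F)=\Ll(0,\chi)/\Omega,\qquad\chi(\Theta_F^*)=\Ll^*(0,\chi)/\Omega .
\]
\end{theo}
\begin{proof}
The first assertion holds because $\langle M,\varphi\rangle=\Oo$. The second follows from Proposition \ref{pullback} and \eqref{period}.
\end{proof}

In particular these elements do not depend on $j$, and they are compatible as $F$ varies. When $p\in S$, the fields $\Q(\mu_{Np^n})$ therefore give a bounded measure. For a character $\chi_0$ modulo $N$ of parity $(-1)^{g+1}$, we let $L_p(s)$ be its value at the character $\rec_l(l)\mapsto\chi_0(l)\langle l\rangle^{-s}$. Here $\langle\cdot\rangle$ is the projection to $1+p\Z_p$.

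\section{A formula for the leading term}
\begin{proof}[Proof of Theorem \ref{ThB}]
We may replace $R$ by a local factor. If $J=R$, then $\Ii/J\Ii=0$ and there is nothing to prove. So we are in the setting of \S\ref{families}. Let $1_\T$ be the idempotent of $\T$. Lemma \ref{Heckeid} at $s=0$ gives the factorization
\begin{equation}\label{factor}
1_\T\h'=\prod_{v\in S_0}\big(1-\rec_v(v)^{-1}\delta_v(v)^{-1}\big)\,1_\T\h^* .
\end{equation}
Put $t_v=\rec_v(v)-1$ and $s_v=\rec_v(u_v)-1$, which lie in $I_v$. As $\delta_v(u_v)=\rec_v(u_v)^{-1}$, Proposition \ref{relation} says that $a_v(\delta_v(v)-1)=b_v\rec_v(u_v)^{-1}s_v$. Hence
\[
a_v\big(1-\rec_v(v)^{-1}\delta_v(v)^{-1}\big)=a_v't_v+b'_vs_v,
\]
where $a'_v=\rec_v(v)^{-1}a_v$ and $b'_v=\rec_v(vu_v)^{-1}\delta_v(v)^{-1}b_v$. Note that $x(a'_v)=x(a_v)$ and $x(b_v')=x(b_v)$.

Put $\mathbf a=\prod_va_v$, and expand $\prod_v(a_v't_v+b_v's_v)=\sum_im_i\mathbf c_i$. Here the $m_i\in\Ii$ are monomials in the $t_v$ and $s_v$, and $\mathbf c_i\in\T$. Extend $\mathbf a$ and $\mathbf c_i$ by zero on the other local factors of the Hecke algebra, and lift them to $R\otimes\Hb$. Then \eqref{factor} becomes
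\[
\mathbf a\,\h'=\sum_im_i\,\mathbf c_i\h^* .
\]
On expansions we have $\h'\equiv\h$ modulo $J\Ii$ by Proposition \ref{congruence}, and $\h^*\equiv\h^\circ$ modulo $J$. By Lemma \ref{formal}, Hecke operators preserve these congruences, although the two sides have different Nebentypus. Using \eqref{satur}, we obtain
\[
\mathbf a\,\h-\sum_im_i\,\mathbf c_i\h^\circ\in M\otimes J\Ii .
\]
Now pair with $\varphi$. Each operator is replaced by its eigenvalue in $R$, which reduces to its image under $x$. Only this reduction matters, because $\Theta_F$ and the $m_i$ lie in $\Ii$. Thus
\[
\Theta_F\prod_{v\in S_0}x(a_v)=\Theta_F^*\prod_{v\in S_0}\big(x(a_v)t_v+x(b_v)s_v\big)\qquad\text{in }\Ii/J\Ii .
\]
By the second identity of Proposition \ref{relation}, $x(a_v)=\kappa\,\ord_v(q_v)$ and $x(a_v)t_v+x(b_v)s_v=\kappa\,\partial_v(q_v)$. Both assertions now follow from Proposition \ref{cocycle}.
\end{proof}

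\subsection{A formula for the derivative}
\begin{proof}[Proof of Corollary \ref{CorC}]
For $F=\Q(\mu_{Np^n})$ consider the homomorphism
\[
R\to(\Oo/p^n)[X]/(X^2),\qquad\rec_l(l)\mapsto\chi_0(l)(1-X\log_pl).
\]
It sends $\Theta_F$ to $L_p(0)+XL_p'(0)$. By the product formula it sends $\rec_p(z)$ to $1+X\log_pz$, where $\log_pp=0$. So it maps $I_p$ into $(X)$ and kills $J\Ii=I_p^2$. Theorems \ref{ThA} and \ref{ThB} show that
\[
L_p(0)\qquad\text{and}\qquad\kappa\big(\ord_p(q_p)L'_p(0)-\log_p(q_p)\Ll^*(0,\chi_0)/\Omega\big)
\]
vanish modulo $p^n$. Since $\kappa\neq0$ does not depend on $n$, the first assertion follows.

For any $\pi$ we can arrange that $\mathcal E_r(\chi_0(r))\neq0$. Indeed, the Hodge--Tate weights of $\rho$ are distinct. So by the theorems of Sen and Chebotarev, there is $r\equiv1\bmod N$ such that $\rho(\mathrm{Frob}_r)$ has distinct eigenvalues. Then $\beta_i\neq1$ for all $i$. We take the refinement with all $|\beta_i|\geq1$, which exists for every spherical representation. Then also $\beta_i\neq r^{-1}$.

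Suppose that the transfer of $\pi$ is cuspidal. By purity, the Frobenius eigenline with eigenvalue $p^{-1}$ lies in the image of monodromy. So $V_0/V_2$ is not crystalline, and $\ord_p(q_p)\neq0$. Let $\Sigma'=\{l\mid N\}$. The functional equation and the multiplicativity of $\gamma$-factors \cite{LaR} give
\[
\Ll^*(s,\chi_0)=\mathcal E_r(\chi_0(r)r^{-s})\,\frac{\gamma(s,1_p)}{1-p^s}\,\gamma(s,\tau_p^\vee)\,\gamma_\infty(s,\pi\times\chi_0)\,L^\Sigma(1-s,\pi\times\chi_0^{-1}),
\]
where $1_p$ is the trivial character of $\Q_p^\times$. Every factor is finite and non-zero at $s=0$. For $\gamma(s,\tau_p^\vee)$, this holds because the slopes of $\tau_p^\vee$ are at least $1$. For $\gamma_\infty$ it holds because $s=0$ is critical, and for the $L$-function it is the theorem of Jacquet--Shalika \cite{JS}.
\end{proof}

Keep these last hypotheses, and let $L_p^{\mathrm{imp}}$ be the function for $\Sigma'=\emptyset$, normalized with the same period. Apart from the factor at $r$ and elementary non-zero factors, it is the function studied in \cite{BS,Ros,LR}. Write $\gamma(s,\pi_l\times\chi_{0,l})=\gamma_l(l^{-s})$, and let $c_l(1-X)^{e_l}$ be the leading term of the rational function $\gamma_l(X)$ at $X=1$. Here $e_l\geq0$ is the order of the pole of $L_l(s,\pi\times\chi_0)$ at $s=0$. Comparing interpolation formulas gives $L_p^{\mathrm{imp}}(s)=L_p(s)\prod_{l\mid N}\gamma_l(\langle l\rangle^{-s})$. Therefore
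\begin{equation}\label{higher}
\lim_{s\to0}\frac{L^{\mathrm{imp}}_p(s)}{s^{1+\sum e_l}}=\frac{\log_p(q_p)}{\ord_p(q_p)}\cdot\frac{\Ll^*(0,\chi_0)}{\Omega}\prod_{l\mid N}c_l(\log_pl)^{e_l}.
\end{equation}
The right side is non-zero exactly when the $\ell$-invariant is.

\subsection{Some examples}
Let $A$ be an elliptic curve over $\Q$, and let $p>2g+1$ be a prime of semistable reduction such that $G_\Q\to\mathrm{Aut}(A[p])$ is surjective. Let $S=S_0$ be a non-empty set of primes of multiplicative reduction, which contains $p$ if $A$ has bad reduction at $p$. Write $q_{A,v}\in\Q_v^\times$ for the Tate parameter. For the primes $v\neq p$ of $S$, assume that $v\equiv1\bmod p$ and, if $g>1$, that $p\nmid\ord_v(q_{A,v})$.

By \cite{NT} and \cite{Art}, the representation $\rho=\Sym^{2g}(T_pA)(-g)$ comes from a Siegel cusp form of weight $g+1$. Its local component at each $v\in S$ is the Steinberg representation, whose unique refinement satisfies Definition \ref{defSt} with $\alpha_v=1$. The representation $\bar\rho$ is absolutely irreducible. Condition (a) holds at $p$ if $p\in S$. At the other primes of $S$, condition (a) holds if $g=1$ and condition (b) holds if $g>1$. In the monomial basis one finds $q_v=q_{A,v}\otimes g$, and $g$ is a unit. So Theorem \ref{ThB} reads
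\[
\Theta_F\prod_{v\in S}\ord_v(q_{A,v})\equiv\Theta_F^*\prod_{v\in S}\big(\rec_v(q_{A,v})-1\big)\pmod{J\Ii}.
\]
This is the Mazur--Tate congruence for $L(\Sym^{2g}A,s)$ at $s=g$. If $S=\{p\}$, then $\log_p(q_{A,p})\neq0$ by \cite{BDGP}, and the function $L_p(s)$ in the last assertion of Corollary \ref{CorC} has a simple zero.

For a purely tame case take $g=1$, $p=7$, $S=\{43\}$ and the curve $y^2+y=x^3+x^2$, whose $j$-invariant is $-2^{12}/43$. Let $F$ be the field of degree $7$ and conductor $43$. Since $2$ is not a seventh power modulo $43$, the element $\rec_{43}(q_{A,43})-1$ generates $I_{43}/I_{43}^2\cong\Oo/7$. So the class of $\Theta_F$ in $I_{43}/I_{43}^2$ and the class of $\Theta_F^*$ modulo $7$ determine each other.

\end{document}
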